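\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\bn}{\mathbb N}
\newcommand{\br}{\mathbb R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Bignorm}[1]{\Big\lVert #1\Big\rVert}
\newcommand{\wn}[1]{\lvert #1\rvert_w}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title[Tree estimates and embeddings]{A short proof of the embedding
  theorems for reflexive spaces with tree estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a separable, reflexive Banach space. Two players take
turns: S names an integer $k_i$ and a weak neighbourhood of zero, and
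P picks a unit vector $x_i$ in that neighbourhood. Suppose that S can
force $(x_i)$ to dominate $(v_{k_i})$, or to be dominated by
$(u_{k_i})$, where $(v_i)$ and $(u_i)$ are given unconditional bases.
One would like to find a space with a finite-dimensional decomposition
(FDD) which contains $X$, or maps onto $X$, and in which all block
sequences obey the same estimates.

For estimates of $\ell_p$ type this was done by Odell and
Schlumprecht~\cite{OS1,OS2}. Odell, Schlumprecht and Zs\'ak treated
more general bases in~\cite{OSZ1}. In~\cite{OSZ} they allowed the
indices $k_i$ to depend on the play, which they needed in order to
construct universal spaces of bounded Szlenk index~\cite{OSZ2}. The
proof in~\cite{OSZ} places $X$ and $X^*$ in spaces with FDDs by
Zippin's theorem~\cite{Z} and blocks these FDDs until almost skipped
block sequences satisfy the estimates. It then splits vectors by a
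lemma that goes back to Johnson~\cite{J}, and lifts the pieces using
the Johnson--Zippin blocking lemma~\cite{JZ} and further results
of~\cite{OS1,OS2}. The method was carried over to spaces with
separable dual in~\cite{FOSZ}. Schlumprecht~\cite{S} later showed how
to work with Markushevich decompositions of $X$ instead of an ambient
FDD; skipped blocks and Johnson's lemma remain part of that approach.

We replace all of these steps by one compactness argument,
Proposition~\ref{prop:key}. Cover the unit ball by finitely many weak
neighbourhoods, each one dictated by the strategy of S, send every
point to the centre of a neighbourhood containing it, and repeat. This
gives nonlinear maps $\phi_n$ with finite range which tend weakly to
the identity. The increments of $(\phi_n(x))_n$, apart from negligible
ones, are legal moves for P, so they satisfy the lower estimate. Both
the subspace theorem and the quotient theorem can be read off from
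these maps.

The results are Theorem~\ref{thm:embedding}, Corollary~\ref{cor:lower}
and Theorem~\ref{thm:two-sided} in Section~\ref{section:embedding}.
They contain the three main results of~\cite{OSZ} (Theorem~12,
Corollary~13 and Theorem~15 there), as well as the quantitative
Theorem~16, with explicit constants. Besides textbook facts, the two
theorems use only the determinacy of closed games. Zippin's theorem is
needed only for the subspace half of the corollary.

The rest of the framework is borrowed, although everything is proved
here. The space $Z^V(E)$ and the order of the steps in
Theorem~\ref{thm:two-sided} come from~\cite{OSZ}.
Lemmas~\ref{lem:dual} and~\ref{lem:pad} and
Propositions~\ref{prop:strategy} and~\ref{prop:dual-strategy} adapt
Proposition~3, Lemma~2 and Propositions~1 and~4 of that paper. The
norm in our quotient construction is modelled on one in~\cite{OS2}.
Summation maps on finite-dimensional subspaces of $X$ were used as
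quotient maps by Kalton and Werner~\cite{KW} (see also~\cite{GKL}),
and nonlinear substitutes for finite-rank approximations of the
identity occur, for other purposes, in~\cite{K}.

Section~\ref{section:prelim} contains the definitions and the
construction of the maps $\phi_n$. In Section~\ref{section:zv} we
collect the properties of $Z^V(E)$. The two substantial ones, Lemmas~8
and~11 of~\cite{OSZ}, are obtained in the block-stable case from a
single inequality.

\section{Definitions and preliminary results}
\label{section:prelim}

Spaces are real, and the constants $B,C,D,L,R$ are at least $1$.
Throughout, $V$ and $U$ have normalized, $1$-unconditional bases
$(v_i)$ and $(u_i)$. For an infinite set $N=\{k_1<k_2<\dots\}$ of
positive integers, $V_N$ is the space with basis $(v_{k_n})_n$. A
sequence $(x_i)$ \emph{$C$-dominates} $(y_i)$ if
$\norm{\sum a_iy_i}\le C\norm{\sum a_ix_i}$ for all finitely supported
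$(a_i)$.

The letters $\cI$ and $\cJ$ denote finite families of disjoint,
non-empty, finite intervals of $\bn$. If $E=(E_n)$ is an FDD of $Z$,
then $P_I=P^E_I$ is the coordinate projection onto an interval $I$.
The \emph{projection constant} of $E$ is the supremum of $\norm{P_I}$
over finite intervals, and $E$ is \emph{bimonotone} if it equals $1$.
A \emph{blocking} of $E$ is an FDD of the form
$H_n=\bigoplus_{i\in[p_n,p_{n+1})}E_i$ with $1=p_1<p_2<\dots$. Recall
that $Z$ is reflexive if and only if $E$ is shrinking and boundedly
complete, and that $E$ is shrinking if and only if every bounded block
sequence is weakly null.

\begin{defn}
  The FDD $E$ satisfies \emph{subsequential $C$-$V$-lower estimates},
  respectively \emph{subsequential $C$-$U$-upper estimates}, if for
  all $z\in Z$ and all $\cJ$
  \[
  \Bignorm{\sum_{J\in\cJ}\norm{P_Jz}\,v_{\min J}}\le C\norm{z},
  \quad\text{respectively}\quad
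  \Bignorm{\sum_{J\in\cJ}P_Jz}\le
  C\Bignorm{\sum_{J\in\cJ}\norm{P_Jz}\,u_{\min J}}.
  \]
  If both hold, we speak of \emph{subsequential $C$-$(V,U)$
  estimates}.
\end{defn}

These inequalities imply the conditions of the same name
in~\cite{OSZ}: a normalized block sequence $(z_i)$ $C$-dominates
$(v_{\min\operatorname{supp}z_i})$, respectively is $C$-dominated by
$(u_{\min\operatorname{supp}z_i})$. We drop the word ``subsequential''
in proofs, and we drop the constant when its value does not matter.

\begin{defn}
  The basis $(v_i)$ is \emph{$L$-left-dominant} if $(v_{m_i})$
  $L$-dominates $(v_{n_i})$ for all increasing sequences with
  $m_i\le n_i$. It is \emph{$R$-right-dominant} if, for all such
  sequences, $(v_{n_i})$ $R$-dominates $(v_{m_i})$. It is
  \emph{$B$-block-stable} if two normalized block bases $B$-dominate
  each other whenever their $i$th terms are both supported in $J_i$,
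  for some intervals $J_1<J_2<\dots$.
\end{defn}

Comparing a block supported in $J$ with $v_{\min J}$, we see that a
$B$-block-stable basis, regarded as an FDD of $V$, satisfies
$B$-$(V,V)$ estimates. We call a basis with the latter property
\emph{$B$-stable}. This is all we use of block stability, and it
passes to subsequences.

\begin{lem}
  \label{lem:dual}
  Let $Z$ and $V$ be reflexive, and let $E$ be a bimonotone FDD of $Z$
  with subsequential $C$-$V$-lower (upper) estimates. Then the dual
  FDD of $Z^*$ has subsequential $C$-$V^*$-upper (lower) estimates. In
  particular, if $(v_i)$ is $B$-stable, then so is $(v_i^*)$.
\end{lem}

\begin{proof}
  Fix $f\in Z^*$ and $\cJ$. In the first case, for $z\in B_Z$,
  \[
  \sum_J(P_J^*f)(z)\le\sum_J\norm{P_J^*f}\,\norm{P_Jz}
  \le C\Bignorm{\sum_J\norm{P_J^*f}\,v^*_{\min J}}.
  \]
  In the second case choose $z_J\in P_J(B_Z)\subset B_Z$ with
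  $f(z_J)=\norm{P_J^*f}$. For all scalars $b_J$,
  \[
  \sum_Jb_J\norm{P_J^*f}=f\Big(\sum_Jb_Jz_J\Big)
  \le C\norm{f}\,\Bignorm{\sum_Jb_Jv_{\min J}}.\qedhere
  \]
\end{proof}

The next lemma lets us return from $V_N$ and $U_N$ to $V$ and $U$.

\begin{lem}
  \label{lem:pad}
  Let $(v_i)$ be $B$-stable, and let $H$ be a bimonotone FDD of $Z$
  with subsequential $C$-$V_N$-lower estimates. Then
  $Z\oplus_\infty V$ has a bimonotone FDD $G$ with subsequential
  $2BC$-$V$-lower estimates. If, in addition, $(u_i)$ is $B$-stable
  and $D$-dominates $(v_i)$, and $H$ has subsequential
  $C'$-$U_N$-upper estimates, then $G$ has subsequential
  $B\max\{C',D\}$-$U$-upper estimates.
\end{lem}

\begin{proof}
  Put $G_k=H_n\oplus\br v_k$ if $k$ is the $n$th element of $N$, and
  $G_k=\br v_k$ if $k\notin N$. Write $P^G_J(z,y)=(z_J,y_J)$. The
  vectors $z_J$ satisfy the lower and upper estimates with the index
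  $\min(J\cap N)$ in place of $\min J$ (if $J\cap N=\emptyset$, then
  $z_J=0$). By stability they satisfy them with the index $\min J$ and
  constants $BC$ and $BC'$. The vectors $y_J$ satisfy them with
  constants $B$ and $BD$. Add the two lower estimates, and take the
  maximum of the two upper estimates.
\end{proof}

From now on $X$ is a separable, infinite-dimensional, reflexive space.

\begin{defn}
  A \emph{normalized, weakly null even tree} in $X$ is a family of
  unit vectors $x_{(n_1,\dots,n_{2\ell})}$, indexed by all
  $\ell\ge1$ and $n_1<\dots<n_{2\ell}$ in $\bn$, which tend weakly to
  zero as $n_{2\ell}\to\infty$ with the other indices fixed. The space
  $X$ satisfies \emph{subsequential $C$-$V$-lower tree estimates} if
  for each such tree there are $n_1<n_2<\dots$ such that the branch
  $(x_{(n_1,\dots,n_{2i})})_i$ $C$-dominates $(v_{n_{2i-1}})_i$. For
  \emph{$C$-$U$-upper tree estimates} we ask instead for a branch
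  which is $C$-dominated by $(u_{n_{2i-1}})_i$. Having
  \emph{$C$-$(V,U)$ tree estimates} means having both.
\end{defn}

Fix a dense sequence $(x_i^*)$ in $B_{X^*}$ and put
$\wn{x}=\sum_i2^{-i}\lvert x_i^*(x)\rvert$. On bounded sets this norm
induces the weak topology. Fix such a norm on $X^*$ as well.

\begin{defn}
  Let $\sigma$ assign a positive integer to each finite (possibly
  empty) sequence in $S_X$. A sequence $(x_i)_{i\le\ell}$ in $S_X$ is
  \emph{$\sigma$-legal} if $\wn{x_i}\le1/\sigma(x_1,\dots,x_{i-1})$
  for all $i\le\ell$. We call $\sigma$ a \emph{$C$-$V$-lower strategy}
  if every $\sigma$-legal sequence $C$-dominates
  $(v_{k_i})_{i\le\ell}$ for all $k_1<\dots<k_\ell$ with
  $k_i\ge\sigma(x_1,\dots,x_{i-1})$. For a \emph{$C$-$U$-upper
  strategy} we require it to be $C$-dominated by
  $(u_{k_i})_{i\le\ell}$ instead.
\end{defn}

We use the Gale--Stewart theorem~\cite{GS}: in an infinite two-player
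game of perfect information, with moves from arbitrary sets, in which
every loss of the first player is decided after finitely many moves,
one of the players has a winning strategy.

\begin{prop}
  \label{prop:strategy}
  If $X$ satisfies subsequential $C$-$V$-lower tree estimates and
  $(v_i)$ is $L$-left-dominant, then $X$ has a $CL$-$V$-lower
  strategy. If $X$ satisfies subsequential $C$-$U$-upper tree
  estimates and $(u_i)$ is $R$-right-dominant, then $X$ has a
  $CR$-$U$-upper strategy.
\end{prop}

\begin{proof}
  In round $i$ let S choose $s_i\in\bn$, and let P choose $x_i\in S_X$
  with $\wn{x_i}\le1/s_i$; this is possible as $\dim X=\infty$. Player
  S wins if, for every $\ell$, the sequence $(x_i)_{i\le\ell}$
  $CL$-dominates $(v_{k_i})_{i\le\ell}$ for all $k_1<\dots<k_\ell$
  with $k_i\ge s_i$. A winning strategy for S, extended arbitrarily to
  illegal sequences, is what we want. If there is none, then P has a
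  winning strategy. Let $x_{(n_1,\dots,n_{2\ell})}$ be its reply to
  the moves $n_2,n_4,\dots,n_{2\ell}$. This is a normalized, weakly
  null even tree, so some branch $C$-dominates $(v_{n_{2i-1}})$. By
  left-dominance P loses the corresponding play, a contradiction. The
  proof of the second statement is the same.
\end{proof}

\begin{prop}
  \label{prop:dual-strategy}
  Let $U$ be reflexive. If $X$ has a $C$-$U$-upper strategy $\sigma$,
  then $X^*$ has a $5C$-$U^*$-lower strategy $\tau$.
\end{prop}

\begin{proof}
  We define $\tau$ recursively, attaching to each $\tau$-legal
  sequence $(f_i)$ a $\sigma$-legal sequence $(x_i)$. Given $f_j$ and
  $x_j$ for $j<i$, put $s=\sigma(x_1,\dots,x_{i-1})$ and
  \[
  O=\{x\in X:\ \wn{x}\le1/s,\ \lvert f_j(x)\rvert\le5^{-i}
  \text{ for }j<i\}.
  \]
  By weak compactness, $B_X\subset A+\frac12O$ for some finite
  $A\subset B_X$. Choose $t\ge s$ so large that each $f\in S_{X^*}$
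  with $\wn{f}\le1/t$ satisfies $\lvert f(a)\rvert\le\frac13$ for
  $a\in A$ and $\lvert f(x_j)\rvert\le5^{-i}$ for $j<i$. Set
  $\tau(f_1,\dots,f_{i-1})=t$. Given a legal move $f_i$, take
  $y\in B_X$ with $f_i(y)=1$ and $a\in A$ with $y-a\in\frac12O$. Then
  $\frac23\le f_i(y-a)\le\norm{y-a}\le2$. So $x_i=(y-a)/\norm{y-a}$
  lies in $O$, and $f_i(x_i)\ge\frac13$.

  Now let $(f_i)_{i\le\ell}$ be $\tau$-legal, let $k_1<\dots<k_\ell$
  with $k_i\ge\tau(f_1,\dots,f_{i-1})$, and suppose that
  $\norm{\sum a_iu^*_{k_i}}=1$. Choose $b_i$ with $a_ib_i\ge0$ and
  $\norm{\sum b_iu_{k_i}}=\sum a_ib_i=1$. Then
  $\lvert a_i\rvert,\lvert b_i\rvert\le1$, and
  $\norm{\sum b_ix_i}\le C$ because
  $k_i\ge\sigma(x_1,\dots,x_{i-1})$. Hence
  \[
  C\Bignorm{\sum_ia_if_i}\ge\sum_{i,j}a_ib_jf_i(x_j)
  \ge\frac13-\sum_{i\ne j}5^{-\max\{i,j\}}
  \ge\frac13-\frac18>\frac15.\qedhere
  \]
\end{proof}

We come to the main step. The maps below play the part of the partial
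sum projections of an FDD with lower estimates.

\begin{prop}
  \label{prop:key}
  Suppose that $X$ has a $C$-$V$-lower strategy $\sigma$. Then there
  are maps $\phi_n\colon B_X\to B_X$ with finite ranges and integers
  $k_1<k_2<\dots$ such that $\sup_{x\in B_X}\wn{x-\phi_n(x)}\to0$ and
  \begin{equation}
    \label{eq:key}
    \Bignorm{\sum_{j=1}^\ell\norm{\phi_{b_j}(x)-\phi_{a_j}(x)}\,
      v_{k_{a_j}}}\le4C
  \end{equation}
  for all $x\in B_X$ and all
  $a_1<b_1\le a_2<b_2\le\dots\le a_\ell<b_\ell$ in $\bn$.
\end{prop}

\begin{proof}
  Put $k_0=0$, and suppose that finite sets
  $A_1,\dots,A_{n-1}\subset B_X$ and the integer $k_{n-1}$ have been
  chosen. For $y\in B_X$ choose an integer $t_n(y)>k_{n-1}$ such that
  $t_n(y)\ge\sigma(x_1,\dots,x_r)$ whenever $0\le r\le n$ and each
  $x_i$ is a normalized difference of two distinct points of
  $A_1\cup\dots\cup A_{n-1}\cup\{y\}$. There are only finitely many
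  such sequences. The relatively weakly open sets
  \[
  \{x\in B_X:\ \wn{x-y}<2^{-n-1}/t_n(y)\},\qquad y\in B_X,
  \]
  cover $B_X$. Let $A_n$ be the set of centres $y$ of a finite
  subcover, and put $k_n=\max_{y\in A_n}t_n(y)$. For $x\in B_X$ let
  $\phi_n(x)\in A_n$ be the centre of a member of the subcover that
  contains $x$. In particular $\wn{x-\phi_n(x)}<2^{-n-1}$.

  Fix $x\in B_X$ and write $y_n=\phi_n(x)$. If $m>n$, then
  $t_m(y_m)>k_n\ge t_n(y_n)$, and so
  \begin{equation}
    \label{eq:small}
    \wn{y_m-y_n}\le\wn{y_m-x}+\wn{x-y_n}\le2^{-n}/t_n(y_n).
  \end{equation}
  Inserting further terms can only increase the left side
  of~\eqref{eq:key}, so we may assume that $b_j=a_{j+1}$ for $j<\ell$.
  Put $d_j=y_{b_j}-y_{a_j}$ and
  $F=\{j:\norm{d_j}\ge2^{-a_j}\}$, and let $x_j=d_j/\norm{d_j}$ for
  $j\in F$. The vectors $x_i$ with $i\in F$ and $i<j$ number at most
  $a_j$, and they are normalized differences of the points
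  $y_{a_1},\dots,y_{a_j}$. Therefore, for $j\in F$,
  \[
  \sigma\big((x_i)_{i\in F,\,i<j}\big)\le t_{a_j}(y_{a_j})\le k_{a_j},
  \]
  while $\wn{x_j}\le1/t_{a_j}(y_{a_j})$ by~\eqref{eq:small}. Thus
  $(x_j)_{j\in F}$ is $\sigma$-legal and $C$-dominates
  $(v_{k_{a_j}})_{j\in F}$. Since $\sum_{j\notin F}\norm{d_j}\le1$ and
  $\sum_jd_j=y_{b_\ell}-y_{a_1}$, we get
  \[
  \Bignorm{\sum_j\norm{d_j}\,v_{k_{a_j}}}
  \le C\Bignorm{\sum_{j\in F}d_j}+1\le3C+1\le4C.\qedhere
  \]
\end{proof}

\begin{rem}
  The conclusion persists when we pass to a subsequence of the pairs
  $(\phi_n,k_n)$. Also,
  $\sup_{x\in B_X}\norm{\Pi(x-\phi_n(x))}\to0$ for every bounded
  finite-rank operator $\Pi$ on $X$, with values in any Banach space.
\end{rem}

\section{The space $Z^V(E)$}
\label{section:zv}

Let $E$ be an FDD of $Z$. For $z\in Z$ put
\[
\norm{z}_{Z^V}=\sup_{\cI}
\Bignorm{\sum_{I\in\cI}\norm{P_Iz}_Z\,v_{\min I}}_V .
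\]
This is a supremum of continuous seminorms on $Z$. It is at least
$\norm{z}_Z$, with equality on each $E_n$. So the vectors for which it
is finite form a Banach space, and we let $Z^V=Z^V(E)$ be the closed
span of the $E_n$ in that space. This is the space defined
in~\cite{OSZ}, since by unconditionality it makes no difference
whether we allow gaps between the intervals. Clearly $E$ is an FDD of
$Z^V$, and it is bimonotone there if it is bimonotone in $Z$.

\begin{lem}
  \label{lem:zv}
  Let $E$ be a bimonotone FDD of $Z$, and let $(v_i)$ be $B$-stable.
  \begin{enumerate}
  \item[(a)] $E$ has subsequential $2B$-$V$-lower estimates in $Z^V$.
  \item[(b)] Let $(u_i)$ be $B$-stable and $D$-dominate $(v_i)$. If
    $E$ has subsequential $C$-$U$-upper estimates in $Z$, then it has
    subsequential $BD(C+1)$-$U$-upper estimates in $Z^V$.
  \item[(c)] If $V$ is reflexive and $E$ is shrinking in $Z$, then
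    $Z^V$ is reflexive.
  \end{enumerate}
\end{lem}

\begin{proof}
  Fix $z\in Z^V$ and $\cJ$, and put $z_J=P_Jz$ and
  $\alpha_J=\norm{z_J}_{Z^V}$.

  (a) For each $J\in\cJ$ take a family of intervals $I$ meeting $J$ at
  which the supremum defining $\alpha_J$ is attained, and replace each
  $I$ by $I\cap J$. At most one left endpoint changes. So the
  resulting vector
  $b_J=\sum_I\norm{P_{I\cap J}z}_Z\,v_{\min(I\cap J)}$, which is
  supported in $J$, has norm at least $\alpha_J/2$. Using all the
  intervals $I\cap J$ together, we obtain
  \[
  \norm{z}_{Z^V}\ge\Bignorm{\sum_Jb_J}
  \ge\frac1{2B}\Bignorm{\sum_J\alpha_Jv_{\min J}}.
  \]

  For (b) and (c) we first prove that, with
  $y_I=\sum_{J:\,\min J\in I}z_J$,
  \begin{equation}
    \label{eq:split}
    \Bignorm{\sum_Jz_J}_{Z^V}\le B\Bignorm{\sum_J\alpha_Jv_{\min J}}
    +\sup_{\cI}\Bignorm{\sum_{I\in\cI}\norm{y_I}_Z\,v_{\min I}}.
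  \end{equation}
  Fix $\cI$. If $J$ meets $I$, then $\min J\in I$ or $\min I\in J$.
  Hence
  \[
  \Bignorm{P_I\sum_Jz_J}_Z\le\norm{y_I}_Z
  +\sum_{J:\,\min I\in J}\norm{P_Iz_J}_Z .
  \]
  Multiply by $v_{\min I}$ and sum over $I\in\cI$. The last terms add
  up to $\sum_Jc_J$, where
  $c_J=\sum_{I:\,\min I\in J}\norm{P_Iz_J}_Z\,v_{\min I}$ is supported
  in $J$ and has norm at most $\alpha_J$. Now~\eqref{eq:split} follows
  from stability.

  (b) Put $u=\sum_J\alpha_Ju_{\min J}$, and let $u|_I$ be its
  restriction to $I$. The first term on the right of~\eqref{eq:split}
  is at most $BD\norm{u}$. Since $\norm{y_I}_Z\le C\norm{u|_I}$, the
  second is at most
  \[
  CD\sup_{\cI}\Bignorm{\sum_{I\in\cI}\norm{u|_I}\,u_{\min I}}
  \le CDB\norm{u}.
  \]

  (c) No subseries of $\sum v_i$ with infinitely many terms has
  bounded partial sums, so $E$ is boundedly complete in $Z^V$ by~(a).
  If it is not shrinking, there are a block sequence $(z_i)$ in
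  $B_{Z^V}$ and a functional $f$ with $f(z_i)\ge1$ for all $i$. The
  sequence is weakly null in $Z$. By Mazur's theorem we may replace it
  by successive convex combinations and assume that
  $\norm{z_i}_Z\to0$. Put $m_i=\min\operatorname{supp}z_i$. For convex
  coefficients $(\lambda_i)$, inequality~\eqref{eq:split} gives
  \[
  \Bignorm{\sum_i\lambda_iz_i}_{Z^V}
  \le B\Bignorm{\sum_i\lambda_iv_{m_i}}+\sum_i\lambda_i\norm{z_i}_Z .
  \]
  Every tail of $(v_{m_i})$ is weakly null, so the right side can be
  made arbitrarily small. This contradicts $f(\sum\lambda_iz_i)\ge1$.
\end{proof}

\section{Embedding theorems}
\label{section:embedding}

\begin{thm}
  \label{thm:embedding}
  Let $X$ be a separable, infinite-dimensional, reflexive space with a
  $C$-$V$-lower strategy. (By Proposition~\ref{prop:strategy} such a
  strategy exists, for some $C$, if $(v_i)$ is left-dominant and $X$
  satisfies subsequential $V$-lower tree estimates.)
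  \begin{enumerate}
  \item[(a)] Let $Z$ have an FDD $E$ with projection constant $K$, and
    let $T\colon X\to Z$ be a bounded operator. There are a blocking
    $H$ of $E$ and an infinite $N\subset\bn$ such that $T$ maps $X$
    into $Z^{V_N}(H)$ with norm at most $11CK\norm{T}$. In particular,
    if $X\subset Z$, then the inclusion is an isomorphic embedding of
    $X$ into $Z^{V_N}(H)$.
  \item[(b)] There are a space $Y$ with a bimonotone, shrinking FDD
    $G$, an infinite $N\subset\bn$ and a surjective operator
    $Q\colon Y^{V_N}(G)\to X$ such that
    $\norm{f}/(14C)\le\norm{Q^*f}\le\norm{f}$ for all $f\in X^*$.
  \end{enumerate}
\end{thm}

We draw the consequences first and prove the theorem afterwards.

\begin{cor}
  \label{cor:lower}
  Let $V$ be reflexive, with $(v_i)$ left-dominant and block-stable.
  Every separable, infinite-dimensional, reflexive space $X$ with
  subsequential $V$-lower tree estimates is isomorphic to a subspace,
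  and to a quotient, of reflexive spaces with FDDs satisfying
  subsequential $V$-lower estimates.
\end{cor}

\begin{proof}
  Zippin's theorem~\cite{Z} says that every separable, reflexive space
  embeds into a reflexive space with a basis. Let $Z$ be such a space
  for $X$, renormed to make the basis bimonotone. By
  Theorem~\ref{thm:embedding}, $X$ embeds into some $Z^{V_N}(H)$ and
  is a quotient of some $Y^{V_M}(G)$. By Lemma~\ref{lem:zv} these
  spaces are reflexive, and their FDDs have $V_N$-lower and
  $V_M$-lower estimates, respectively. Apply Lemma~\ref{lem:pad} to
  each.
\end{proof}

\begin{thm}
  \label{thm:two-sided}
  Let $V$ and $U$ be reflexive, with $B$-block-stable bases. Suppose
  that $(v_i)$ is $L$-left-dominant, that $(u_i)$ is
  $R$-right-dominant, and that $(u_i)$ $D$-dominates $(v_i)$. Let $X$
  be a separable, infinite-dimensional, reflexive space with
  subsequential $C$-$(V,U)$ tree estimates. Then $X$ embeds, with
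  distortion at most $770\,C^2L^2R$, into a reflexive space with a
  bimonotone FDD satisfying subsequential $4B^3DR$-$(V,U)$ estimates.
\end{thm}

\begin{proof}
  By Propositions~\ref{prop:strategy} and~\ref{prop:dual-strategy},
  $X$ has a $CL$-$V$-lower strategy and $X^*$ has a $5CR$-$U^*$-lower
  strategy. Theorem~\ref{thm:embedding}(b) gives a surjection
  $Q\colon W\to X^*$, where $W=Y^{U^*_M}(G)$ and
  $M=\{m_1<m_2<\dots\}$. By Lemmas~\ref{lem:dual} and~\ref{lem:zv},
  $W$ is reflexive, and $Z=W^*$ has a bimonotone FDD $E$ with
  $2B$-$U_M$-upper estimates. The operator $T=Q^*\colon X\to Z$
  satisfies $\norm{x}/(70CR)\le\norm{Tx}\le\norm{x}$.

  By Theorem~\ref{thm:embedding}(a), $T$ maps $X$ into some
  $Z^{V_{N_0}}(H)$ with norm at most $11CL$. If $H_n$ starts with
  $E_{p_n}$, then $H$ has $2B$-$U_{M_0}$-upper estimates in $Z$, where
  $M_0=\{m_{p_n}:n\in\bn\}$. Let the $n$th element of $N$ be the
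  larger of the $n$th elements of $N_0$ and $M_0$. By left-dominance,
  $T$ maps $X$ into $Z^{V_N}(H)$ with norm at most $11CL^2$, hence
  with distortion at most $770\,C^2L^2R$. By right-dominance, $H$ has
  $2BR$-$U_N$-upper estimates in $Z$. Lemma~\ref{lem:zv} now shows
  that $Z^{V_N}(H)$ is reflexive, and that in this space $H$ has
  $2B$-$V_N$-lower and $3B^2DR$-$U_N$-upper estimates. By
  Lemma~\ref{lem:pad}, $Z^{V_N}(H)\oplus_\infty V$ is the required
  space.
\end{proof}

In both of the remaining proofs, $(\phi_n,k_n)$ is given by
Proposition~\ref{prop:key}. We pass to a subsequence as specified,
relabel it, and then put $N=\{k_1<k_2<\dots\}$.

\begin{proof}[Proof of Theorem~\ref{thm:embedding}(a)]
  We may assume that $\norm{T}\le1$. Choose the subsequence, together
  with integers $1=p_1<p_2<\dots$, so that for all $x\in B_X$ and all
  $m\le n$
  \begin{equation}
    \label{eq:hump}
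    \norm{P^E_{[p_n,\infty)}T\phi_m(x)}\le2^{1-n},\qquad
    \norm{P^E_{[1,p_n)}T(x-\phi_{n+1}(x))}\le2^{-n}.
  \end{equation}
  Both are trivial for $n=1$. Given $p_n$, the remark after
  Proposition~\ref{prop:key} lets us choose $\phi_{n+1}$. We can then
  choose $p_{n+1}$ because $\phi_1,\dots,\phi_{n+1}$ have finite
  ranges. Put $H_n=\bigoplus_{i\in[p_n,p_{n+1})}E_i$.

  Let $x\in B_X$ and $a<b$. Writing
  $x=(\phi_{b+1}(x)-\phi_a(x))+\phi_a(x)+(x-\phi_{b+1}(x))$ and
  using~\eqref{eq:hump}, we get
  \[
  \norm{P^H_{[a,b)}Tx}\le
  K\big(\norm{\phi_{b+1}(x)-\phi_a(x)}+2^{1-a}+2^{-b}\big).
  \]
  If $[a_1,b_1),\dots,[a_\ell,b_\ell)$ are successive intervals, then
  $b_j+1\le a_{j+2}$. So~\eqref{eq:key} applies to the pairs
  $(a_j,b_j+1)$ with $j$ odd, and also to those with $j$ even. Hence
  \[
  \Bignorm{\sum_j\norm{P^H_{[a_j,b_j)}Tx}\,v_{k_{a_j}}}
  \le K(8C+3)\le11CK,
  \]
  that is, $\norm{Tx}_{Z^{V_N}}\le11CK$.

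  It remains to see that $Tx$ lies in the closed span of the $H_n$ for
  this norm. If $x$ is in the range of some $\phi_m$, this holds
  because $\sum_n\norm{P^H_nTx}<\infty$ by~\eqref{eq:hump}. Such
  vectors are weakly dense in $B_X$, so they span a norm dense
  subspace of $X$, and the bound just proved gives the general case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embedding}(b)]
  Put $X_1=X$ and $X_n=\bigcap_{i<n}\ker x_i^*$ for $n\ge2$. We first
  correct $\phi_n(x)$ slightly, so that it agrees with $x$ modulo
  $X_n$. For $n\ge2$ let $\Pi_n$ be a bounded finite-rank projection
  on $X$ with kernel $X_n$, and choose the subsequence so that
  $\norm{\Pi_n(x-\phi_n(x))}\le2^{1-n}$ for all $x\in B_X$. Put
  \[
  \psi_1(x)=0,\qquad
  \psi_n(x)=\phi_n(x)+\Pi_n(x-\phi_n(x))\quad(n\ge2).
  \]
  For every $n$ the range of $\psi_n$ spans a finite-dimensional
  space, and
  \[
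  \norm{\psi_n(x)-\phi_n(x)}\le2^{1-n},\qquad x-\psi_n(x)\in X_n .
  \]
  So there is a finite-dimensional space $\{0\}\ne G_n\subset X_n$
  which contains $\psi_{n+1}(x)-\psi_n(x)$ for all $x\in B_X$. Let $Y$
  be the completion of the finitely supported sequences $(g_n)$,
  $g_n\in G_n$, under the norm
  \[
  \norm{(g_n)}_Y=\max_{a<b}\Bignorm{\sum_{a\le n<b}g_n}_X .
  \]
  Then $G=(G_n)$ is a bimonotone FDD of $Y$. The formula
  $Q(g_n)=\sum_ng_n$ defines an operator of norm at most $1$ on $Y$,
  and hence on $Y^{V_N}(G)$.

  Suppose that $G$ is not shrinking in $Y$. Then some functional is at
  least $1$ on all terms of a block sequence $(y_i)$ in $B_Y$. The
  sequence $(Qy_i)$ is bounded and $Qy_i\in X_i$, so it is weakly
  null. Passing to successive convex combinations, we may assume that
  $\norm{Qy_i}\le2^{-i}$. An interval splits at most two of the
  blocks, so $\norm{y_1+\dots+y_m}_Y\le2+\sum_i\norm{Qy_i}\le3$ for
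  all $m$. This is a contradiction.

  Finally, fix $x\in B_X$ and $m\in\bn$. Let $w_m\in Y$ have $n$th
  coordinate $\psi_{n+1}(x)-\psi_n(x)$ for $n<m$, and $0$ for
  $n\ge m$. Then $Qw_m=\psi_m(x)$. By telescoping and the triangle
  inequality,
  \[
  \norm{P^G_{[a,b)}w_m}_Y\le2\max_{a<c\le b}\norm{\psi_c(x)-\psi_a(x)}.
  \]
  Given successive intervals $[a_j,b_j)$, let $c_j\in(a_j,b_j]$ attain
  these maxima. Applying~\eqref{eq:key} to the pairs $(a_j,c_j)$, we
  obtain
  \[
  \Bignorm{\sum_j\norm{P^G_{[a_j,b_j)}w_m}_Y\,v_{k_{a_j}}}
  \le2\Big(4C+\sum_j(2^{1-a_j}+2^{1-c_j})\Big)\le2(4C+3)\le14C .
  \]
  Thus $\norm{w_m}_{Y^{V_N}}\le14C$. Regard $Q$ as an operator on
  $Y^{V_N}(G)$. Since $Qw_m\to x$ weakly, we have
  $f(x)=\lim_m(Q^*f)(w_m)\le14C\norm{Q^*f}$ for every $f\in X^*$.
  Therefore $\norm{f}\le14C\norm{Q^*f}$, and $Q$ is onto.
\end{proof}

\end{document}
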